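\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ssigstar}{S\langle\langle\Sigma^*\rangle\rangle}
\newcommand{\ssigomega}{S\langle\langle\Sigma^\omega\rangle\rangle}
\newcommand{\salg}{S^{\mathrm{alg}}\langle\langle\Sigma^*\rangle\rangle}
\newcommand{\salgomega}{S^{\mathrm{alg}}\langle\langle\Sigma^\omega\rangle\rangle}
\newcommand{\push}{{\downarrow}}
\newcommand{\pop}{{\uparrow}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\stb}{\mathsf{b}}
\newcommand{\ste}{\mathsf{e}}

\title{Optimal Pushdown Alphabets for\\ Weighted Simple $\omega$-Pushdown Automata}
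\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Droste, Dziadek and Kuich showed that every $\omega$-algebraic series over a commutative continuous star-omega semiring is the behavior of a simple $\omega$-reset pushdown automaton. Such an automaton reads a letter in every step and pushes or pops at most one symbol. In their construction, the pushdown alphabet grows with the series.

Our first main result is that $|\Sigma|+1$ pushdown symbols and one repeated state suffice for all $\omega$-algebraic series over the input alphabet $\Sigma$, and that these automata recognize no other series. Our second main result is that $|\Sigma|+1$ is optimal for every nontrivial semiring of this kind and every alphabet, with one exception: if $|\Sigma|=1$ and the semiring satisfies $n=n+1$ for some natural number $n$, then no pushdown is needed. For unweighted languages, we obtain a non-erasing Chomsky--Sch\"utzenberger theorem with $O(|\Sigma|^3)$ brackets, in place of the earlier $O(|\Sigma|^{46})$.
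\end{abstract}

\section{Introduction}

Pushdown automata are the operational counterpart of context-free grammars. This remains so when rules carry weights from a semiring \cite{CS,KS,Kuich} and when words are infinite \cite{CG}. The two extensions meet in the $\omega$-algebraic series of \'Esik and Kuich \cite{MAT}. Droste, Dziadek and Kuich \cite{DDK}, building on their work on finite words \cite{DDKfin}, proved that a very restricted model recognizes all these series. A \emph{simple $\omega$-reset pushdown automaton} has no $\epsilon$-transitions, and in each step it pushes one symbol, pops one symbol, or ignores the pushdown. Their automaton has two pushdown symbols for each variable of a system in Greibach normal form, so its pushdown alphabet depends on the series.

This paper determines how many pushdown symbols are really needed. We work over the same semirings as \cite{DDK}. Our first main result (Theorem~\ref{thm:main1}) says that every $\omega$-algebraic series over $\Sigma$ is the behavior of a simple $\omega$-reset pushdown automaton with $|\Sigma|+1$ pushdown symbols and a single repeated state. Conversely, the behavior of every $\omega$-reset pushdown automaton, simple or not, is $\omega$-algebraic. We also show that commutativity of the semiring cannot be dropped.

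Our second main result (Theorem~\ref{thm:main2}) gives the exact optimum for every nontrivial semiring $S$ in this class and every $\Sigma$. It is $|\Sigma|+1$, unless $|\Sigma|=1$ and $S$ satisfies $n=n+1$ for some $n\in\N$. In that case it is $0$, by a theorem of Luttenberger and Schlund \cite{LS}.

For unrestricted pushdown automata, two pushdown symbols are enough; Goldstine, Price and Wotschke \cite{GPW} determined the cost of this reduction in states. A simple automaton, however, has no spare steps in which to write or read a long code word. The closest earlier result that we know concerns unweighted languages of finite words. Starting from the non-erasing Chomsky--Sch\"utzenberger theorem of Berstel and Boasson \cite{BB} and Okhotin \cite{Okhotin}, Crespi Reghizzi and San Pietro \cite{CSP19} showed that a Dyck alphabet of size $O(|\Sigma|^{46})$ serves for all context-free languages over $\Sigma$. This gives simple automata with that many pushdown symbols. Our bound $|\Sigma|+1$ in turn lowers their exponent to $3$ (Corollary~\ref{cor:cs}). For the converse direction, Droste, \'Esik and Kuich \cite{DEK} showed that the behavior of an $\omega$-pushdown automaton is a component of a solution of a mixed algebraic system. We need it to be $\omega$-algebraic, and obtain this by a weighted form of the classical argument, cf.\ \cite{CG}.

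The upper bound rests on three elements. The first is a normal form in which the information passing from the left of a variable to its right is essentially the shorter of the two words generated there. One extra pushdown symbol makes room for the remaining information. The second is an automaton that alternates between bottom-up and top-down evaluation, so that every cycle reads enough letters to pay for its pushdown commands. This is related to the double Greibach normal form \cite{Engelfriet}. The third is a shift of the input against the commands, in the manner of circuit retiming \cite{LeSa} and of the resynchronization of transducers \cite{FrSa}. Spreading a code word over a long block of input is an idea also used in \cite{CSP12,CSP19}.

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:nf} establishes the normal form. Section~\ref{sec:finite} constructs the automata for finite words. Section~\ref{sec:omega} passes to infinite words and proves the first main result. The lower bounds and the second main result are in Section~\ref{sec:lower}.

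\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{MAT,DDK}. A semiring is \emph{continuous} if it is ordered with least element $0$, directed subsets have suprema, and addition and multiplication preserve them. It then has arbitrary sums, and $s+s'=0$ implies $s=s'=0$. A continuous \emph{star-omega semiring} also has an infinite product. This product is invariant under grouping of consecutive factors, satisfies $s_1\prod_{i\ge2}s_i=\prod_{i\ge1}s_i$, and distributes over arbitrary sums in all factors simultaneously. The same laws then hold for infinite products of series in $\ssigstar$, which take values in $\ssigomega$ \cite[Theorem~5.5.5]{MAT}.

Unless stated otherwise, \emph{$S$ is a commutative continuous star-omega semiring and $\Sigma$ is an alphabet with $k\ge1$ letters}. We write $w^R$ for the reversal of a word $w$.

A series $r$ is \emph{proper} if $(r,\epsilon)=0$. Its quotients by words are given by $(x^{-1}ry^{-1},w)=(r,xwy)$. It is \emph{recognizable} if it is the behavior of a weighted finite automaton, and \emph{algebraic} if it is a component of the least solution of an algebraic system. Both classes are closed under sum, product, star, reversal and quotients by words. The proper part of an algebraic series is a component of the unique solution of a system in Chomsky normal form,
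\begin{equation}\label{eq:cnf}
r_X=\sum_{Y,Z\in N}\wt(X\to YZ)\,r_Yr_Z+\sum_{a\in\Sigma}\wt(X\to a)\,a\qquad(X\in N),
\end{equation}
where $N$ is a finite set of variables. See \cite{KS,Kuich,MAT} for these facts.

The algebraic series form the set $\salg$. By \cite[Sections~3 and~4]{DDK}, the set $\salgomega$ of \emph{$\omega$-algebraic series} consists exactly of the finite sums
\begin{equation}\label{eq:omegaalg}
\sum_{1\le j\le m}s_jt_j^\omega\qquad\text{with } s_j,t_j\in\salg,
\end{equation}
and the $t_j$ can be chosen proper.

Let $\Gamma$ be a pushdown alphabet. Pushdown contents are words of $\Gamma^*$ with the top on the left. The \emph{command} $\push\gamma$ is the map $\sigma\mapsto\gamma\sigma$, and $\pop\gamma$ is the partial map $\gamma\sigma\mapsto\sigma$. A word of commands is executed from left to right. For $\pi\in\Gamma^*$, we write $\push\pi$ and $\pop\pi$ for the command words of length $|\pi|$ that put $\pi$ on top and remove it. A command word is \emph{balanced} if it maps $\epsilon$ to $\epsilon$; it is then the identity on $\Gamma^*$. It is \emph{blocked} if it is nowhere defined.

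A \emph{simple $\omega$-reset pushdown automaton} has a finite set $Q$ of states, initial and final weights $I,P\in S^Q$, a set of \emph{repeated} states, and finitely many transitions $(p,sa,o,q)$. Here $p,q\in Q$, the \emph{label} $sa$ is a monomial with $s\in S$ and $a\in\Sigma$, and $o$ is one command or the empty word. The transitions with $o=\epsilon$, $\push\gamma$ and $\pop\gamma$ form the blocks $M_{\epsilon,\epsilon}$, $M_{\epsilon,\gamma}$ and $M_{\gamma,\epsilon}$ of the simple reset pushdown matrix of \cite{DDK}. The label of a path is the product of the labels of its transitions. A path is balanced or blocked if its command word is. A \emph{computation} is a path whose commands can be executed, starting from the empty pushdown unless we say otherwise.

The \emph{behavior} is a pair $(s,\upsilon)$. The series $s$ is the sum of $I_p\cdot\text{label}\cdot P_q$ over all balanced paths from any state $p$ to any state $q$. The series $\upsilon$ is the sum of $I_p\cdot\text{label}$ over all infinite computations from any state $p$ that visit repeated states infinitely often. If only $s$ is of interest, we speak of a \emph{simple reset pushdown automaton}.

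In a general \emph{$\omega$-reset pushdown automaton}, labels $s\epsilon$ are allowed as well. Each transition either replaces a given top symbol by a word, or writes a word on the empty pushdown. The behavior is defined in the same way, with computations that end with the empty pushdown in place of balanced paths.

\section{A Normal Form for Algebraic Systems}\label{sec:nf}

In this section and the next, all sums are locally finite, and $S$ may be any commutative semiring. We fix a system~\eqref{eq:cnf} with $n=|N|$ variables, and integers $K>L\ge2$. Let $\bar r_X$ be the restriction of $r_X$ to words of length at least $K$.

A \emph{step} from $X$ to $Y$ is a tuple $(X,u,Y,v)$ in which one of the words $u,v$ is empty and the other has length between $1$ and $K-1$. Its weight is $\sum_Z\wt(X\to ZY)(r_Z,u)$ if $v=\epsilon$, and $\sum_Z\wt(X\to YZ)(r_Z,v)$ if $u=\epsilon$. In~\eqref{eq:cnf}, split each factor into its words of length less than $K$ and the rest. This gives
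\begin{equation}\label{eq:steps}
\bar r_X=T_X+\sum_{(X,u,Y,v)}\wt(X,u,Y,v)\,u\,\bar r_Y\,v,\qquad
T_X=p_X+\sum_{Y,Z}\wt(X\to YZ)\,\bar r_Y\bar r_Z ,
\end{equation}
where $p_X$ is a polynomial whose support contains only words of length at least $K$.

A \emph{chain} from $X_0$ to $X_m$ is a sequence $c$ of steps $(X_{i-1},u_i,X_i,v_i)$, $1\le i\le m$, where $m\ge0$. Its weight $\wt(c)$ is the product of their weights. Its \emph{yields} are $u(c)=u_1\cdots u_m$ and $v(c)=v_m\cdots v_1$. The chain is \emph{thin} if one of its yields is shorter than $L$. It is \emph{critical} if it is not thin but becomes thin when its last step is deleted. The shorter yield of a critical chain has length at least $L$ and less than $L+K$.

Iterating~\eqref{eq:steps} gives $\bar r_X=\sum_Y\sum_{c:X\to Y}\wt(c)\,u(c)\,T_Y\,v(c)$. Every chain is either thin or has exactly one critical prefix. Hence
\begin{equation}\label{eq:chains}
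\bar r_X=\sum_Y\;\sum_{\substack{c:X\to Y\\ \text{critical}}}\wt(c)\,u(c)\,\bar r_Y\,v(c)
+\sum_{X'}\;\sum_{\substack{c:X\to X'\\ \text{thin}}}\wt(c)\,u(c)\,T_{X'}\,v(c).
\end{equation}

\begin{lemma}\label{lem:rec}
Fix $X,Y\in N$, $u\in\Sigma^*$ and $d\ge0$. Let $\mathcal C$ be the set of all thin chains, or the set of all critical chains, from $X$ to $Y$ with $u(c)=u$ and $|v(c)|\ge d$. Then $\sum_{c\in\mathcal C}\wt(c)\,v(c)$ is recognizable. The same holds with the two yields exchanged.
\end{lemma}

\begin{proof}
Let a deterministic finite automaton read the steps of a chain from the last to the first. It stores the current variable, the prefix of $u$ not yet accounted for, the first step it has read, and the length of the right yield up to the threshold $d+L+K$. These data decide membership in $\mathcal C$. Label the transition that reads a step by the weight of the step times its right word. A transition with empty right word shortens the stored prefix of $u$, so no cycle is labeled by $\epsilon$. We obtain a weighted finite automaton for the series. The second assertion follows by reversal.
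\end{proof}

\begin{theorem}\label{thm:nf}
There are recognizable series $W_X$ $(X\in N)$, a finite set of \emph{linear rules} $g\colon X\to U_gYV_g$, and finite sets of \emph{left rules} and of \emph{right rules} $g\colon X\to U_gYZV_g$, with recognizable series $U_g,V_g$, that have the following properties.
\begin{enumerate}
\item[(a)] For every $X$, summing over the rules with left-hand side $X$,
\[
\bar r_X=W_X+\sum_{g\text{ linear}}U_g\,\bar r_Y\,V_g+\sum_{g\text{ left}}U_g\,\bar r_Y\bar r_Z\,V_g ,
\]
and the same holds with right rules in place of left rules.
\item[(b)] All words in $\supp W_X$ have length at least $K$.
\item[(c)] Each linear rule $g$ has a \emph{size} $m\ge L$ such that all words in $\supp U_g\cup\supp V_g$ have length at least $m$. At most $2n^2k^m$ linear rules have size $m$.
\item[(d)] Each left rule $g$ is either \emph{plain} or \emph{coded}. If it is plain, $U_g$ is a single word of length less than $L$, with coefficient $1$. If it is coded, all words in $\supp U_g$ have length at least $L$. At most $n^3Lk^L$ left rules are coded. The same holds for right rules, with $V_g$ in place of $U_g$.
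\end{enumerate}
\end{theorem}

\begin{proof}
We group the terms of~\eqref{eq:chains}. All series obtained are recognizable by Lemma~\ref{lem:rec}.

Group the critical chains with $|u(c)|\le|v(c)|$ by the triple $(X,Y,u(c))$. Each group gives a linear rule of size $|u(c)|$, with $U_g=u(c)$ and $V_g=\sum\wt(c)v(c)$. Group the other critical chains symmetrically by $(X,Y,v(c))$. This proves (c).

Let $W_X$ be the sum of the terms $\wt(c)\,u(c)\,p_{X'}\,v(c)$ for thin chains $c$ from $X$. Group these by $X'$ and $u(c)$ if $|u(c)|<L$, and by $X'$ and $v(c)$ otherwise. This writes $W_X$ as a finite sum of products of recognizable series. Property (b) is inherited from the $p_{X'}$.

The remaining terms are $\wt(c)\wt(X'\to YZ)\,u(c)\,\bar r_Y\bar r_Z\,v(c)$ with $c$ thin. Group those with $|u(c)|<L$ by $(X,Y,Z,u(c))$, and put the weights into $V_g$. This gives the plain left rules. The other terms have $|u(c)|\ge L$ and $|v(c)|<L$. Group them by $(X,Y,Z,v(c))$, and put the weights into $U_g$. This gives at most $n^3Lk^L$ coded left rules. The right rules arise from the symmetric grouping of the same terms.
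\end{proof}

\section{Simple Reset Pushdown Automata}\label{sec:finite}

It is convenient to allow long transitions at first. An \emph{extended automaton} has finitely many states, among them $\iota\ne f$, and finitely many transitions $(p,R,o,q)$, where the label $R$ is a recognizable series and $o$ is a command word. Its behavior is the sum of the labels of the balanced paths from $\iota$ to $f$. It is \emph{closed} if no transition enters $\iota$ or leaves $f$, and every path from $\iota$ to $f$ is balanced or blocked. Thus a closed automaton can be run on top of any pushdown content, which it leaves unchanged. We use the same term for simple automata whose only nonzero initial and final weights are $I_\iota=P_f=1$.

A \emph{schedule} is a map $\varphi$ from states to integers with $\varphi(\iota)=\varphi(f)=0$ and
\begin{equation}\label{eq:schedule}
|x|+\varphi(q)-\varphi(p)\ge\max(1,|o|)\qquad\text{for all transitions }(p,R,o,q)\text{ and all }x\in\supp R .
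\end{equation}
If there is a schedule, a path from $p$ to $q$ that contributes to a word $w$ has at most $|w|+\varphi(q)-\varphi(p)$ transitions. So all sums over paths are locally finite.

\begin{lemma}\label{lem:retime}
For every closed extended automaton with a schedule, there is a closed simple reset pushdown automaton with the same pushdown alphabet and the same behavior.
\end{lemma}

\begin{proof}
We first build an automaton that, in state $p$, is $\varphi(p)$ letters ahead of the given one. We compute in the free group over $\Sigma$. Let $F_d=\Sigma^d$ and $F_{-d}=\{w^{-1}\mid w\in\Sigma^d\}$ for $d\ge0$. The new states are the pairs $(p,z)$ with $z\in F_{\varphi(p)}$. Each transition $(p,R,o,q)$ gives rise to the transitions $((p,z),R_{z,z'},o,(q,z'))$, where
\[
(R_{z,z'},y)=\begin{cases}(R,\,zyz'^{-1})&\text{if }zyz'^{-1}\in\Sigma^*,\\0&\text{otherwise.}\end{cases}
\]
Write $z=z_+z_-^{-1}$ with words $z_+,z_-$, one of them empty, and likewise for $z'$. Then $x=zyz'^{-1}$ is equivalent to $z_-xz'_+=z_+yz'_-$. So $R_{z,z'}$ is a quotient of $z_-Rz'_+$ and hence recognizable. By~\eqref{eq:schedule}, all words in its support have length at least $\max(1,|o|)$.

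Fix a word $w$. Consider an old path through states $\iota=p_0,\dots,p_m=f$, with a factorization $w=x_1\cdots x_m$ into words in the supports of its labels. By~\eqref{eq:schedule}, the numbers $|x_1\cdots x_i|+\varphi(p_i)$ increase from $0$ to $|w|$. They therefore define a factorization $w=y_1\cdots y_m$. The element
\[
z_i=(x_1\cdots x_i)^{-1}(y_1\cdots y_i)
\]
lies in $F_{\varphi(p_i)}$, because both words are prefixes of $w$. Moreover $x_i=z_{i-1}y_iz_i^{-1}$. We thus get a new path with a factorization of $w$, having the same commands and the same weight. Conversely, in a new path from $(\iota,\epsilon)$ to $(f,\epsilon)$, the equations $x_i=z_{i-1}y_iz_i^{-1}$ telescope to the displayed formula. So the correspondence is a bijection, and the behavior is unchanged.

Now consider one new transition, with label $R'$ and command word $o$. As $R'$ is proper, it has a finite automaton with one letter per transition, a single entry state without incoming transitions, and a single exit state without outgoing ones. Add a counter that counts transitions up to $|o|$, and let the $i$th transition execute the $i$th command of $o$ for $i\le|o|$. Allow the exit only when the counter has reached $|o|$. This loses nothing, since $R'$ vanishes on words shorter than $|o|$. Replace each transition by such an automaton.

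The result is simple and has the required behavior. Each of its paths from $\iota$ to $f$ has the command word of an old path from $\iota$ to $f$, so it is closed.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $S$ be any commutative semiring and let $r=r_{X_0}$ be a component of the solution of~\eqref{eq:cnf}. Then $r$ is the behavior of a closed simple reset pushdown automaton with $k+1$ pushdown symbols.
\end{theorem}

\begin{proof}
Let $\Gamma=\Sigma\cup\{\$\}$ with a new symbol $\$$. Since $k/(k+1)<1$, we can choose $L\ge2$ with
\begin{equation}\label{eq:kraft}
\sum_{m\ge L}7n^3m\,k^m(k+1)^{-(m-1)}\le1 .
\end{equation}
Put $K=3L+1$ and apply Theorem~\ref{thm:nf}.

\emph{The code.} We use an auxiliary pushdown alphabet $\Delta$. It consists of the letters of $\Sigma$, the linear rules, the coded rules, and the \emph{markers} $\bot$, $[Y,Z]$ and $\langle Y,Z\rangle$ for $Y,Z\in N$. Letters have size $1$, linear rules keep their size, and coded rules and markers have size $L$. For each $m\ge L$, at most
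\[
2n^2k^m+2n^3Lk^L+2n^2+1\le7n^3mk^m
\]
symbols have size $m$. By~\eqref{eq:kraft} and Kraft's theorem, $\Delta\setminus\Sigma$ has a prefix code over $\Gamma$ in which each symbol of size $m$ gets a word of length $m-1$. Put $\$$ in front of these words, and encode each letter by itself. This gives a prefix code $\kappa\colon\Delta\to\Gamma^+$ such that $|\kappa(d)|$ is the size of $d$.

Every rule $g$ gets a \emph{record} $\pi_g\in\Delta^*$. It is $g$ itself if $g$ is linear or coded, $U_g^R$ if $g$ is a plain left rule, and $V_g$ if $g$ is a plain right rule. For left and right rules, $|\kappa(\pi_g)|\le L$.

\emph{The automaton.} We define an extended automaton over $\Delta$ with states $\iota$, $f$, $\stb$, $\ste$, and $\stb_X,\ste_X$ for $X\in N$. A variable $X$ will be evaluated either bottom-up, on a path from $\stb$ to $\ste_X$, or top-down, on a path from $\stb_X$ to $\ste$. In the table, $X,Y,Z$ are the variables of the rule $g$ where a rule is named, and are arbitrary otherwise.
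\[
\begin{array}{lllll}
 &\text{states}&\text{label}&\text{commands}&\\ \hline
\text{(L1)}&\stb\to\stb&a&\push a&a\in\Sigma\\
\text{(L2)}&\stb\to\stb&U_g&\push g&g\text{ linear or coded left}\\
\text{(L3)}&\stb\to\ste_X&W_X&\epsilon&\\
\text{(L4)}&\ste_Y\to\ste_X&V_g&\pop g&g\text{ linear}\\
\text{(L5)}&\ste_Y\to\stb_Z&\epsilon&\push[Y,Z]&\\
\text{(L6)}&\ste\to\ste_X&V_g&\pop[Y,Z]\;\pop\pi_g&g\text{ left}\\ \hline
\text{(R1)}&\ste\to\ste&a&\pop a&a\in\Sigma\\
\text{(R2)}&\ste\to\ste&V_g&\pop g&g\text{ linear or coded right}\\
\text{(R3)}&\stb_X\to\ste&W_X&\epsilon&\\
\text{(R4)}&\stb_X\to\stb_Y&U_g&\push g&g\text{ linear}\\
\text{(R5)}&\ste_Y\to\stb_Z&\epsilon&\pop\langle Y,Z\rangle&\\
\text{(R6)}&\stb_X\to\stb&U_g&\push\pi_g\;\push\langle Y,Z\rangle&g\text{ right}\\ \hline
\text{(S1)}&\iota\to\stb&\epsilon&\push\bot&\\
\text{(S2)}&\ste_{X_0}\to f&\epsilon&\pop\bot&\\
\text{(S3)}&\iota\to f&\sum_{|w|<K}(r,w)w&\epsilon&
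\end{array}
\]
Replacing every symbol $d$ by $\kappa(d)$ gives an extended automaton $\mathfrak A$ over $\Gamma$.

\emph{The schedule.} Put
\[
\varphi(\stb)=2L,\qquad\varphi(\stb_X)=0,\qquad\varphi(\ste_X)=-L,\qquad\varphi(\ste)=-3L .
\]
We check~\eqref{eq:schedule} for $\mathfrak A$.
\begin{itemize}
\item In (L1), (L2), (L4), (R1), (R2), (R4) and (S3), $\varphi$ does not change. The words read are nonempty and at least as long as the encoded command word, by (c) and (d) of Theorem~\ref{thm:nf}.
\item In (L3) and (R3), $\varphi$ drops by $3L$, at least $3L+1$ letters are read, and there is no command.
\item In (L5), (R5) and (S2), $\varphi$ rises by $L$, and there are $L$ commands.
\item In (L6), (R6) and (S1), $\varphi$ rises by $2L$, and there are at most $2L$ commands.
\end{itemize}

\emph{The balanced paths.} We argue over $\Delta$. Let $A_X$ be the sum of the labels of the balanced paths from $\stb$ to $\ste_X$, and $B_X$ the corresponding sum for paths from $\stb_X$ to $\ste$.

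Consider a balanced path from $\stb$ to $\ste_X$. It begins with loops at $\stb$, followed by a transition (L3). In a state $\ste_Y$ with no marker on the pushdown, only (L4) and (L5) can be executed. The marker $[Y,Z]$ pushed by (L5) can be removed only by the first command of a transition (L6) for a left rule with variables $Y,Z$. The part of the path in between is a balanced path from $\stb_Z$ to $\ste$. Afterwards, the pushdown again contains no marker.

So (L3) is followed by a sequence of blocks. Each block is a transition (L4), or consists of (L5), a balanced path from $\stb_Z$ to $\ste$, and (L6). Let $g_m,\dots,g_1$ be the rules of these blocks, in this order. The path is balanced exactly if the initial loops leave $\pi_{g_m}\cdots\pi_{g_1}$ on the pushdown. Each symbol is pushed by at most one loop at $\stb$. Hence the loops are determined by the rules, and the loops that push $\pi_g$ have label $U_g$.

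If $m\ge1$, remove the last block and the loops for $g_1$. What remains is an arbitrary balanced path from $\stb$ to $\ste_Y$, where $Y$ is the first variable on the right-hand side of $g_1$. Therefore
\[
A_X=W_X+\sum_{g\text{ linear}}U_gA_YV_g+\sum_{g\text{ left}}U_gA_YB_ZV_g .
\]

In the same way, a balanced path from $\stb_X$ to $\ste$ consists of a sequence of blocks, a transition (R3), and loops at $\ste$. Each block is a transition (R4), or consists of (R6), a balanced path from $\stb$ to $\ste_Y$, and (R5). The loops at $\ste$ must pop the records pushed by the blocks. This determines them, and those that pop $\pi_g$ have label $V_g$. Therefore
\[
B_X=W_X+\sum_{g\text{ linear}}U_gB_YV_g+\sum_{g\text{ right}}U_gA_YB_ZV_g .
\]
All these paths contain a transition (L3) or (R3), so $A_X$ and $B_X$ are proper. The coefficient of a word in the above sums over rules thus involves the $A$'s and $B$'s only at shorter words. By Theorem~\ref{thm:nf}(a) and induction on the length, $A_X=B_X=\bar r_X$.

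A path from $\iota$ to $f$ other than (S3) pushes $\bot$ in its first transition, pops $\bot$ in its last, and has no other command involving $\bot$. If it is not blocked, its inner part is therefore a balanced path from $\stb$ to $\ste_{X_0}$. So the automaton over $\Delta$ is closed and has behavior $r$.

\emph{Encoding.} By cancelling factors $\push d\,\pop d$, a balanced command word reduces to $\epsilon$, and a blocked one reduces to a word containing some $\push d\,\pop d'$ with $d\ne d'$. Since $\kappa$ is a prefix code, the encodings of these two kinds of factors are balanced and blocked, respectively. So the encoding preserves both properties. Hence $\mathfrak A$ is closed and has behavior $r$, and Lemma~\ref{lem:retime} completes the proof.
\end{proof}

For the Boolean semiring $\B$, we obtain the announced improvement of \cite{CSP19}. As there, a Dyck language may contain \emph{neutral} symbols, which can be inserted anywhere.

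\begin{corollary}\label{cor:cs}
There are a Dyck language $D$ with $k^2(k+1)$ pairs of brackets and $k$ neutral symbols, and a letter-to-letter morphism $h$, such that every context-free language in $\Sigma^+$ equals $h(D\cap R)$ for a regular language $R$. With $4k^2(k+1)$ pairs and $2k$ neutral symbols, $R$ can be chosen strictly locally testable.
\end{corollary}

\begin{proof}
Take a pair of brackets for each $(\gamma,a,b)\in\Gamma\times\Sigma\times\Sigma$, and a neutral symbol for each letter. The opening bracket stands for reading $a$ and pushing $\gamma$, the closing bracket for reading $b$ and popping $\gamma$, and a neutral symbol for reading its letter without a command. Let $h$ give the letter read. Let $R$ consist of the words that describe a path from $\iota$ to $f$ in the automaton of Theorem~\ref{thm:finite}.

By \cite{CSP12}, every regular language in $A^+$ is the projection of a strictly locally testable language over $A\times\{0,1\}$. Apply this to $R$. Add one bit to the index of each neutral symbol, and two bits to the index of each pair, one for each of its brackets. The second assertion follows, because inverse letter-to-letter morphisms preserve strict local testability.
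\end{proof}

\section{Simple $\omega$-Reset Pushdown Automata}\label{sec:omega}

We begin with the direction from automata to series.

\begin{lemma}\label{lem:converse}
The behavior of every $\omega$-reset pushdown automaton lies in $\salg\times\salgomega$.
\end{lemma}

\begin{proof}
Introduce a bottom symbol, which is pushed at the start and popped at the end of a finite computation. Split every transition into single commands, using new non-repeated states and the label $\epsilon$. By the grouping law, the behavior does not change. We may thus assume that the automaton is simple except that labels $s\epsilon$ may occur.

Consider the sums of the labels of the balanced paths from $p$ to $q$ that enter a repeated state, and of those that do not. A nonempty balanced path is uniquely of the form $\tau\pi'$ or $\tau\pi\tau'\pi'$, where $\pi,\pi'$ are balanced. In the first form, $\tau$ is a transition without a command; in the second, $\tau$ is a push and $\tau'$ the matching pop. This yields an algebraic system whose derivation trees are the balanced paths. So these sums are algebraic, and so is the first component of the behavior.

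In an infinite computation, call a moment \emph{low} if the height of the pushdown never falls below its present value afterwards. The start is low, and there are infinitely many low moments. Between two consecutive ones lies a \emph{piece}: a transition without a command, a single push, or a push followed by a balanced path and the matching pop. Conversely, every infinite path composed of pieces is a computation whose low moments are exactly the boundaries of these pieces.

Define a matrix $E$ indexed by $Q\times\{0,1\}$. Its entry at $((p,i),(q,1))$ is the sum of the labels of the pieces from $p$ to $q$ that enter a repeated state, and its entry at $((p,i),(q,0))$ is the sum for those that do not. All entries are algebraic. By the laws for infinite products, the second component $\upsilon$ of the behavior is the sum of $I_p\cdot\text{label}$ over the infinite paths of $E$ that start in some $(p,0)$ and visit $Q\times\{1\}$ infinitely often.

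Order $Q\times\{1\}$. Each such path has a least $j\in Q\times\{1\}$ that occurs infinitely often. Cut the path at the first occurrence of $j$ after which no smaller element of $Q\times\{1\}$ occurs, and at all later occurrences of $j$. For fixed $j$, the initial part and the parts between consecutive cuts range independently over two regular sets of finite paths of $E$. The corresponding sums $s_j$ and $t_j$ arise from the entries of $E$ and the $I_p$ by sum, product and star, so they are algebraic. Hence $\upsilon=\sum_js_jt_j^\omega$ is $\omega$-algebraic.
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:main1}
Let $S$ be a commutative continuous star-omega semiring. For $(s,\upsilon)\in\ssigstar\times\ssigomega$, the following are equivalent:
\begin{enumerate}
\item[(i)] $(s,\upsilon)\in\salg\times\salgomega$;
\item[(ii)] $(s,\upsilon)$ is the behavior of an $\omega$-reset pushdown automaton;
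\item[(iii)] $(s,\upsilon)$ is the behavior of a simple $\omega$-reset pushdown automaton with $|\Sigma|+1$ pushdown symbols and one repeated state.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (iii)$\Rightarrow$(ii) is trivial, and (ii)$\Rightarrow$(i) is Lemma~\ref{lem:converse}.

Assume (i), and write $\upsilon$ as in~\eqref{eq:omegaalg} with $m\ge1$ and proper $t_j$. Replacing $s_j$ by $s_jt_j^{2m+1}$ and $t_j$ by $t_j^{2m+1}$ does not change $s_jt_j^\omega$. So we may assume that $s_j$ and $t_j$ vanish on all words of length at most $2m$. For $x,y\in\Sigma^m$, the series $s_{j,y}=s_jy^{-1}$ and $t_{j,x,y}=x^{-1}t_jy^{-1}$ are then proper and algebraic, and
\[
s_j=\sum_ys_{j,y}\,y,\qquad t_j=\sum_{x,y}x\,t_{j,x,y}\,y .
\]
By Theorem~\ref{thm:finite}, each of these series, and also the proper part of $s$, has a closed simple automaton over $\Gamma=\Sigma\cup\{\$\}$. Take disjoint copies of these automata, choose distinct words $c_1,\dots,c_m\in\Gamma^m$, and add a new state $z$ as the only repeated state. Connect them as follows, giving weight $1$ to all new transitions.
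\begin{itemize}
\item Merge the states $\iota$ of the automata for the $s_{j,y}$ and for the proper part of $s$ into one state. It has initial weight $1$ and final weight $(s,\epsilon)$. The state $f$ of the automaton for the proper part of $s$ has final weight $1$. All other initial and final weights are $0$.
\item From the state $f$ of each automaton for $s_{j,y}$ or $t_{j,x,y}$, add a path of length $m$ to $z$ that reads $y$ and pushes $c_j$.
\item From $z$, add a path of length $m$ to the state $\iota$ of each automaton for $t_{j,x,y}$, which reads $x$ and pops $c_j$.
\end{itemize}
The resulting automaton is simple, and the first component of its behavior is $s$.

Consider a computation that visits $z$ infinitely often. Each passage through one of the closed automata is balanced, since it is not blocked. So at the first visit to $z$ the pushdown holds some $c_j$. The computation must then pop $c_j$, pass through an automaton for some $t_{j,x,y}$ with the same $j$, and return to $z$ with $c_j$ on the pushdown, and so on. Conversely, every sequence of balanced passages of this form is a computation. By grouping and distributivity, the second component of the behavior is
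\[
\sum_j\Bigl(\sum_ys_{j,y}\,y\Bigr)\Bigl(\sum_{x,y}x\,t_{j,x,y}\,y\Bigr)^{\omega}=\sum_js_jt_j^\omega=\upsilon .\qedhere
\]
\end{proof}

Without commutativity, the theorem fails for finite words already, however many pushdown symbols are allowed.

\begin{example}
Let $S$ be the continuous semiring of languages over $\{c,d\}$, with all infinite products equal to $\emptyset$. The least solution of
\[
x_1=ax_1x_3+x_2,\qquad x_2=\{c\}bx_2a+\{c\}ba,\qquad x_3=\{d\}\epsilon
\]
has the first component $r=\sum_{n\ge0,\,m\ge1}\{c^md^n\}\,a^nb^ma^m$. Suppose that a simple automaton has behavior $r$. Choose one word from each of its nonempty weights, and let $C$ bound their lengths. Along any successful computation with nonempty weight on $a^nb^ma^m$, the chosen words spell $c^md^n$.

These computations form a context-free language over the set of transitions. Let $m$ be its constant in Ogden's lemma \cite{Ogden}, and let $n>C(2m+1)$. In a computation on $a^nb^ma^m$, mark the transitions that read $b$. Pumping must lead to an input in $\supp r$. Hence the first pumped factor reads only $b$'s, and the second reads only $a$'s of the last block. Pumping increases the number of $c$'s, so one of these factors outputs a $c$. All $n$ letters $d$ thus come from the last $2m$ transitions and the final weight, which contradicts the choice of $n$.
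\end{example}

\section{Lower Bounds for the Pushdown Alphabet}\label{sec:lower}

The following standard prime ideal argument lets us pass from $S$ to the Boolean semiring.

\begin{lemma}\label{lem:bool}
If no power of $e\in S$ is $0$, there is a semiring morphism $\chi\colon S\to\B$ with $\chi(e)=1$.
\end{lemma}

\begin{proof}
Call an ideal $J$ \emph{strong} if $s+s'\in J$ implies $s,s'\in J$. The ideal $\{0\}$ is strong. By Zorn's lemma, there is a strong ideal $J$ that is maximal among those containing no $e^i$, $i\ge0$. Suppose $st\in J$ with $s,t\notin J$. The strong ideal $\{x\mid xt\in J\}$ contains $J$ and $s$, hence some $e^i$. Then the strong ideal $\{x\mid xe^i\in J\}$ contains $J$ and $t$, hence some $e^j$. This gives $e^{i+j}\in J$, a contradiction. So $J$ is prime, and we let $\chi(s)=0$ exactly for $s\in J$.
\end{proof}

For the next two theorems, let $k\ge2$ and fix distinct letters $a,b\in\Sigma$. Let $h$ be the morphism with $h(x)=xa$ for $x\in\Sigma$. The word $h(u)$ is empty or ends with $a$, and it has no factor $bb$. Put
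\[
w(u,v)=u\;h(v)\,bb\;v^R\,bb\;h(u)^R\qquad(u,v\in\Sigma^*).
\]
The suffix after the last occurrence of $bb$ in $w(u,v)$ determines $u$. After the prefix $u$, the first occurrence of $bb$ determines $v$. The language $\mathcal L$ of all these words has the unambiguous linear grammar $X\to xXax\mid Ybb$, $Y\to xaYx\mid bb$, where $x$ ranges over $\Sigma$. So its characteristic series is algebraic.

\begin{theorem}\label{thm:lowerfinite}
Let $S\ne\{0\}$ and $k\ge2$. No simple reset pushdown automaton with at most $k$ pushdown symbols has the characteristic series of $\mathcal L$ as its behavior.
\end{theorem}

\begin{proof}
Suppose there is one, with $n$ states. The coefficients of its behavior are finite sums of finite products of weights. By Lemma~\ref{lem:bool} with $e=1$, we may therefore assume $S=\B$. Fix an accepting computation for each $w(u,v)$, and split this word into the parts
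\[
A=u,\qquad B=h(v)bb,\qquad C=v^Rbb,\qquad D=h(u)^R .
\]
Call $u$ \emph{$j$-bad} if, for some $v$, a symbol pushed in $B$ is popped at the $j$th letter of $D$. From this push to this pop, the computation is a balanced path, say from $p$ to $q$.

Let $u,u'$ have the same length and be $j$-bad with the same $p$ and $q$. In the computation for $u$, replace the balanced path by the one for $u'$. The word now accepted begins with $u$. It ends with $bb\,D''$, where $D''$ consists of the first $j$ letters of $h(u')^R$ followed by the last $2|u|-j$ letters of $h(u)^R$. Thus $D''=h(u'')^R$ with $|u''|=|u|$. Since the word lies in $\mathcal L$, it begins with $u''$, and so $u''=u$. Hence $u$ and $u'$ agree in their last $\lfloor j/2\rfloor$ letters.

Among the words of any given length, the fraction of $j$-bad ones is therefore at most $n^2k^{-\lfloor j/2\rfloor}$. Choose $J$ with $\sum_{j>J}n^2k^{-\lfloor j/2\rfloor}\le1/2$. Call $u$ \emph{good} if it is not $j$-bad for any $j>J$. At least half of the words of each length are good.

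Let $u$ be good, and consider the pushdown after $AB$. Each of its symbols was pushed in $A$, or is popped in $C$, or is popped within the first $J$ letters of $D$. So its height is at most $|u|+|v|+J+2$.

There are at least $(m+1)k^m/2$ pairs $(u,v)$ with $u$ good and $|u|+|v|=m$. After $AB$, they lead to at most $nk^{m+J+3}$ configurations. For large $m$, two distinct pairs $(u,v)$ and $(u',v')$ lead to the same configuration, say with $|u|\le|u'|$. Then the word
\[
u\;h(v)\,bb\;v'^R\,bb\;h(u')^R
\]
is accepted, so it equals $w(u',v'')$ for some $v''$. We have $0\le|u'|-|u|\le|v|\le|h(v)|$. Hence the first occurrence of $bb$ after the first $|u'|$ letters is the one following $h(v)$. It follows that $u\,h(v)=u'h(v'')$ and $v''=v'$. In particular $|u|+2|v|=|u'|+2|v'|$. Together with $|u|+|v|=|u'|+|v'|$, this gives $|u|=|u'|$. So $(u,v)=(u',v')$, a contradiction.
\end{proof}

The extra symbol is also needed if only infinite words are considered. Some hypothesis on the infinite product is necessary here, since it might be identically $0$. The one below holds whenever $1^\omega=1\ne0$, as in the Boolean, tropical and arctic semirings and in $\N^\infty$.

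\begin{theorem}\label{thm:loweromega}
Let $k\ge2$, and suppose that no power of $1^\omega\in S$ is $0$. Then the $\omega$-algebraic series $\upsilon=\bigl(\sum_{u\in\Sigma^*}u\,bb\,h(u)^R\,bb\bigr)a^\omega$ is not the second component of the behavior of a simple $\omega$-reset pushdown automaton with at most $k$ pushdown symbols.
\end{theorem}

\begin{proof}
Put $y_u=bb\,h(u)^R\,bb\,a^\omega$. Parsing from the last occurrence of $bb$ backwards shows that $(\upsilon,u'y_u)$ equals $1^\omega$ for $u'=u$ and $0$ otherwise. Take $\chi$ from Lemma~\ref{lem:bool} with $e=1^\omega$, and suppose there is such an automaton, with $n$ states.

For a configuration $C=(q,\pi)$, let $F(u,C)$ be the total weight, initial weights included, of the computations that read $u$ and end in $C$. It is $0$ unless $|\pi|\le|u|$. Let $G(y,C)$ be the total weight of the computations from $C$ that read $y$ and visit repeated states infinitely often. Then
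\[
(\upsilon,uy)=\sum_CF(u,C)\,G(y,C)
\]
is a finite sum. So for each $u$ there is $C_u=(q_u,\pi_u)$ with $|\pi_u|\le|u|$ and $\chi(F(u,C_u))=\chi(G(y_u,C_u))=1$.

Suppose $q_u=q_{u'}$ and $\pi_u$ is a prefix of $\pi_{u'}$. A simple automaton cannot test for the empty pushdown, so every computation from $C_u$ is also one from $C_{u'}$. Thus $G(y_u,C_u)$ is a summand of $G(y_u,C_{u'})$. This gives $\chi((\upsilon,u'y_u))=1$, and so $u=u'$.

For each state $q$, the words $\pi_u$ with $q_u=q$ are therefore distinct and form a prefix-free set. Kraft's inequality gives $n\ge\sum_uk^{-|\pi_u|}\ge\sum_uk^{-|u|}=\infty$, a contradiction.
\end{proof}

For a one-letter alphabet, counting configurations does not help, and we compare singularities instead. That nested algebraic systems produce the exponent $1/4$ is known, see \cite{BD}. The third step of the proof adapts the structure theory of probabilistic one-counter automata of Etessami, Wojtczak and Yannakakis \cite{EWY}. The fourth is the Drmota--Lalley--Woods argument \cite[Section~VII.6]{FS}.

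We also use the following part of the Kadison--Dubois theorem \cite{BS}. Let $T$ be a subsemiring of a commutative ring $R$ such that $-1\notin T$, and such that for every $x\in R$ there is $n\in\N$ with $n-x\in T$. Then there is a ring morphism $R\to\mathbb R$ that is nonnegative on $T$.

\begin{theorem}\label{thm:lowerunary}
Let $\Sigma=\{a\}$, and suppose that $n\ne n+1$ in $S$ for all $n\in\N$. Let $r$ be the second component of the least solution of
\[
x_1=x_1x_1+a,\qquad x_2=x_2x_2+x_1x_1 .
\]
Then $r$ is not the behavior of a simple reset pushdown automaton with one pushdown symbol.
\end{theorem}

\begin{proof}
The coefficient of $a^i$ in $r$ is a natural number $r_i$. With $\delta=\sqrt{1-4z}$, solving the two quadratic equations gives
\begin{equation}\label{eq:quarter}
r(z)=\sum_ir_iz^i=\tfrac12-\tfrac12\sqrt{\delta(2-\delta)}\qquad(0\le z\le\tfrac14).
\end{equation}
Suppose there is such an automaton. We show that $r(z)$ is then a meromorphic function of $\delta$ at $\delta=0$, contrary to~\eqref{eq:quarter}.

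\emph{Step 1: real weights.} Let $S_0$ be the subsemiring of all $s\in S$ such that $s+s'$ is a natural number for some $s'\in S$. Let $T$ be its image in its ring of differences. Every element $x$ of this ring satisfies $n-x\in T$ for some $n$. If $-1\in T$, then $1+s+t=t$ for some $s,t\in S_0$. Adding $t'$ with $t+t'=n$ gives $n+1\le n$, hence $n=n+1$, which is excluded. So there is a semiring morphism $S_0\to\mathbb R_{\ge0}$.

The weight of a balanced path $\pi$, including the initial and final weight, is a summand of $r_{|\pi|}$ and so lies in $S_0$. Let $\psi(\pi)\ge0$ be its image. Then $r(z)=\sum_\pi\psi(\pi)z^{|\pi|}$. By commutativity,
\begin{equation}\label{eq:exchange}
\psi(\pi_1)\psi(\pi_2)=\psi(\pi_3)\psi(\pi_4)
\end{equation}
whenever the two pairs have the same multisets of transitions, of first states and of last states.

\emph{Step 2: a system of equations.} A \emph{context} $C$ for $(p,q)$ is a pair of paths, one ending in $p$ and one starting in $q$, whose concatenated commands are balanced. For a balanced path $\pi$ from $p$ to $q$, let $C[\pi]$ be the result of inserting $\pi$. If $\psi(C[\,\cdot\,])$ is not identically zero for some context $C$, fix one such $C$ and put $\psi_{pq}(\pi)=\psi(C[\pi])$. Otherwise put $\psi_{pq}=0$. By~\eqref{eq:exchange}, the function $\psi(C'[\,\cdot\,])$ is a nonnegative multiple of $\psi_{pq}$ for \emph{every} context $C'$ for $(p,q)$.

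Decompose a nonempty balanced path as $\tau\pi'$ or $\tau\pi\tau'\pi'$, as in Lemma~\ref{lem:converse}. Applying the last observation to $\pi$ and to $\pi'$ gives
\[
\psi_{pq}(\tau\pi')=c\,\psi_{p_1q}(\pi'),\qquad
\psi_{pq}(\tau\pi\tau'\pi')=c'\,\psi_{p_1q_1}(\pi)\,\psi_{p_2q}(\pi').
\]
Here $p_1,q_1,p_2$ are the intermediate states, and $c,c'\ge0$ do not depend on $\pi$ and $\pi'$.

Hence the series $g_{pq}(z)=\sum_\pi\psi_{pq}(\pi)z^{|\pi|}$ satisfy a polynomial system with nonnegative coefficients, whose nonconstant monomials have the form $zg$ or $z^2gg'$. We delete all variables and monomials that are zero. The series $r(z)$ is a linear combination of the $g_{pq}(z)$. Each $g_{pq}$, multiplied by a power of $z$, is coefficientwise at most $r$. So $g_{pq}(1/4)$ is finite.

Iterating the decomposition gives the derivation tree of a balanced path. Its \emph{nodes} are the balanced factors that are followed by a pop or end the path. Call a balanced path from $p$ to $q$ \emph{positive} if $\psi_{pq}$ is positive on it. The value of $\psi_{pq}$ is a product of constants over the derivation tree. So the nodes of a positive path are positive, and replacing one of them by a positive path with the same end states preserves positivity.

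Draw an edge from each variable to the variables in its equation. Then $g_{pq}$ reaches $g_{p'q'}$ exactly if some positive path from $p$ to $q$ has a node from $p'$ to $q'$. A strongly connected component is \emph{nonlinear} if one of its equations has a monomial $z^2gg'$ with $g$ and $g'$ both in the component.

\emph{Step 3: no nonlinear component reaches another one.} Let $g_{pq}$ and $g_{p'q'}$ lie in nonlinear components, and let $g_{pq}$ reach $g_{p'q'}$. Take positive paths $\pi$ from $p$ to $q$ and $\sigma$ from $p'$ to $q'$. By assumption there are positive paths
\[
\xi\sigma\eta\ \text{ and }\ \alpha\pi\beta\pi\gamma\ \text{ from $p$ to $q$},\qquad
\mu\sigma\nu\ \text{ from $p'$ to $q'$},
\]
in which the displayed copies of $\pi$ and $\sigma$ are nodes. By following the first variable of a nonlinear monomial, we can arrange that $\beta$ is nonempty and that $\mu$ has more pushes than pops.

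The path $\theta=\gamma\beta\alpha$ leads from $q$ to $p$, begins with a pop, and has as many pushes as pops. So
\[
\zeta=\sigma\eta\,\theta\,\pi\,\theta\,\xi\sigma
\]
is a path from $p'$ to $q'$ with as many pushes as pops. As there is only one pushdown symbol, $\mu^i\zeta\nu^i$ is balanced for large $i$. In it, $\pi$ is followed by a pop and hence is a node. By~\eqref{eq:exchange},
\[
\psi_{p'q'}(\mu^i\zeta\nu^i)\;\psi_{pq}(\pi)
=\psi_{p'q'}(\mu^i\sigma\nu^i)\;\psi_{pq}\bigl(\alpha\,(\alpha\,\xi\sigma\eta\,\beta\pi\gamma)\,\beta\pi\gamma\bigr)>0 .
\]
Thus $g_{p'q'}$ reaches $g_{pq}$, and the two components coincide.

\emph{Step 4: singularities.} The variables of a component that is not nonlinear solve a linear system whose determinant is $1$ at $z=0$. They are therefore rational functions of $z$ and of the variables below the component. By Step~3, all variables below a nonlinear component are rational functions of $z$. They have nonnegative coefficients and are finite at $1/4$, so they are analytic there.

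The vector $y$ of the variables of a nonlinear component thus satisfies $y=F(z,y)$, where $F$ is polynomial in $y$, analytic at $z=1/4$, and has nonnegative Taylor coefficients. For $0<z\le1/4$, the Jacobian $J=F_y(z,y(z))$ is nonnegative and irreducible, and $F_z$ is nonnegative and nonzero. For $z<1/4$, the equation $y'=Jy'+F_z$ shows that $J$ has spectral radius less than $1$. If this also holds at $z=1/4$, then $y$ is analytic there by the implicit function theorem.

Otherwise $1$ is a simple eigenvalue of $J$ at $z=1/4$, with positive left and right eigenvectors $u$ and $v$. Since $uF_z>0$, the solutions of $y=F(z,y)$ near $(1/4,y(1/4))$ form a smooth analytic curve $(z(t),y(t))$, with $\dot z(0)=0$ and $\dot y(0)=v$. Differentiating twice and multiplying by $u$ gives
\[
\ddot z(0)=-\,uF_{yy}(v,v)/uF_z ,
\]
which is negative by nonlinearity. Hence $t$, and with it $y$, is an analytic function of $\delta$ at $0$.

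All remaining variables, and $r(z)$, are rational functions of $z$ and of the variables of nonlinear components. So they are meromorphic in $\delta$ at $0$, which is the desired contradiction.
\end{proof}

Let $\gamma(S,\Sigma)$ be the least number of pushdown symbols with which simple $\omega$-reset pushdown automata recognize all of $\salg\times\salgomega$. The value $0$ means that the pushdown is never used. Our second main result determines this number.

\begin{theorem}\label{thm:main2}
Let $S\ne\{0\}$ be a commutative continuous star-omega semiring. Then
\[
\gamma(S,\Sigma)=\begin{cases}
0&\text{if $|\Sigma|=1$ and $n=n+1$ in $S$ for some $n\in\N$,}\\
|\Sigma|+1&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
In the second case, the upper bound is Theorem~\ref{thm:main1}. The lower bound is Theorem~\ref{thm:lowerfinite} for $|\Sigma|\ge2$, and Theorem~\ref{thm:lowerunary} for $|\Sigma|=1$.

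In the first case, $\ssigstar$ is a commutative continuous semiring with $n=n+1$. Luttenberger and Schlund \cite{LS} showed that, in such a semiring, Newton's iteration reaches the least solution of an algebraic system after finitely many steps. This solution is therefore obtained from the coefficients by sum, product and star. So every algebraic series is recognizable. Now use the construction of Theorem~\ref{thm:main1} with finite automata in place of the closed ones, and with a separate repeated state for each $j$ in place of the word $c_j$. It needs no pushdown.
\end{proof}

\section{Discussion}

The pushdown alphabet of a simple $\omega$-reset pushdown automaton can be fixed once and for all, and exactly one symbol beyond the input alphabet is needed. The proofs show what this symbol is for. With $|\Sigma|$ symbols, storing an arbitrary word takes up the whole capacity of the pushdown, so that the end of the word cannot be marked. With one more symbol, the capacity of a long block exceeds the number of its possible contents by a factor that grows exponentially with its length. This leaves room for the variables of any system.

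The complexity of the series now has to go into the states. Their number cannot be bounded as well, since there are only finitely many Boolean automata with given alphabets and a given set of states. For fixed $\Sigma$, however, condition~\eqref{eq:kraft} holds with $L=O(\log n)$, and so the automaton of Theorem~\ref{thm:finite} has polynomially many states in the number $n$ of variables. We have not tried to optimize the degree.

We do not know whether the cubic bound of Corollary~\ref{cor:cs} is optimal. The languages $\{a^ib^i\mid i\ge1\}$ for distinct letters $a,b$ show that at least $k(k-1)$ pairs of brackets are needed. The gap arises because a pair of brackets also fixes the two letters that are read, which a pushdown symbol does not.

\begin{thebibliography}{99}

\bibitem{BD} C.~Banderier, M.~Drmota, Formulae and asymptotics for coefficients of algebraic functions, Combin. Probab. Comput. 24 (2015) 1--53.

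\bibitem{BS} E.~Becker, N.~Schwartz, Zum Darstellungssatz von Kadison--Dubois, Arch. Math. 40 (1983) 421--428.

\bibitem{BB} J.~Berstel, L.~Boasson, Towards an algebraic theory of context-free languages, Fund. Inform. 25 (1996) 217--239.

\bibitem{CS} N.~Chomsky, M.~P.~Sch\"utzenberger, The algebraic theory of context-free languages, in: Computer Programming and Formal Systems, North-Holland, 1963, 118--161.

\bibitem{CG} R.~S.~Cohen, A.~Y.~Gold, Theory of $\omega$-languages I: Characterizations of $\omega$-context-free languages, J. Comput. System Sci. 15 (1977) 169--184.

\bibitem{CSP12} S.~Crespi Reghizzi, P.~San Pietro, From regular to strictly locally testable languages, Internat. J. Found. Comput. Sci. 23 (2012); arXiv:1108.3626.

\bibitem{CSP19} S.~Crespi Reghizzi, P.~San Pietro, Non-erasing Chomsky--Sch\"utzenberger theorem with grammar-independent alphabet, Inform. and Comput. 269 (2019); arXiv:1805.04003.

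\bibitem{DDKfin} M.~Droste, S.~Dziadek, W.~Kuich, Weighted simple reset pushdown automata, Theoret. Comput. Sci. 777 (2019) 252--259.

\bibitem{DDK} M.~Droste, S.~Dziadek, W.~Kuich, Greibach normal form for $\omega$-algebraic systems and weighted simple $\omega$-pushdown automata, arXiv:2007.08866.

\bibitem{DEK} M.~Droste, Z.~\'Esik, W.~Kuich, The triple-pair construction for weighted $\omega$-pushdown automata, in: Proc. AFL 2017; arXiv:1708.06463.

\bibitem{Engelfriet} J.~Engelfriet, An elementary proof of double Greibach normal form, Inform. Process. Lett. 44 (1992) 291--293.

\bibitem{MAT} Z.~\'Esik, W.~Kuich, Modern Automata Theory, electronic book, 2007.

\bibitem{EWY} K.~Etessami, D.~Wojtczak, M.~Yannakakis, Quasi-birth-death processes, tree-like QBDs, probabilistic 1-counter automata, and pushdown systems, Performance Evaluation 67 (2010) 837--857.

\bibitem{FS} P.~Flajolet, R.~Sedgewick, Analytic Combinatorics, Cambridge University Press, 2009.

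\bibitem{FrSa} C.~Frougny, J.~Sakarovitch, Synchronized rational relations of finite and infinite words, Theoret. Comput. Sci. 108 (1993) 45--82.

\bibitem{GPW} J.~Goldstine, J.~K.~Price, D.~Wotschke, On reducing the number of stack symbols in a PDA, Math. Systems Theory 26 (1993) 313--326.

\bibitem{Kuich} W.~Kuich, Semirings and formal power series, in: Handbook of Formal Languages, vol.~1, Springer, 1997, 609--677.

\bibitem{KS} W.~Kuich, A.~Salomaa, Semirings, Automata, Languages, Springer, 1986.

\bibitem{LeSa} C.~E.~Leiserson, J.~B.~Saxe, Retiming synchronous circuitry, Algorithmica 6 (1991) 5--35.

\bibitem{LS} M.~Luttenberger, M.~Schlund, Convergence of Newton's method over commutative semirings, Inform. and Comput. 246 (2016) 43--61.

\bibitem{Ogden} W.~Ogden, A helpful result for proving inherent ambiguity, Math. Systems Theory 2 (1968) 191--194.

\bibitem{Okhotin} A.~Okhotin, Non-erasing variants of the Chomsky--Sch\"utzenberger theorem, in: Proc. DLT 2012, LNCS 7410, 121--129.

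\end{thebibliography}

\end{document}
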